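\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\XX{{\mathcal X}}
\def\YY{{\mathcal Y}}
\def\rk{\operatorname{rk}}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\hfill$\Box$\medskip}

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\begin{document}
\title{The rank of the mixed Hessian determines\\ algebraic communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties holding $x$ and $y$ exchange real or complex numbers in order to
evaluate a rational function $g(x,y)$. By a theorem of Abelson they need at least
$r$ messages, where $r$ is the rank of the mixed Hessian of $g$. We prove a
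converse, which is an algebraic counterpart of the log-rank conjecture: $O(r^2)$
messages always suffice, whatever the degree and the number of variables. For
rational functions the order $r^2$ is sharp. We also show that for every polynomial
$f$ whose mixed Hessian has rank $r$, both the deterministic and the probabilistic
complexity of recognizing the complex hypersurface $\{f=0\}$ lie between $(r-1)/3$
and $O(r^2)$. Thus for hypersurfaces the gap between the two is at most quadratic.
\end{abstract}

\section*{Introduction}

In the algebraic version of communication complexity one party holds
$x\in F^{n_1}$, the other holds $y\in F^{n_2}$, where $F$ is $\RR$ or $\CC$, and one
counts the elements of $F$ which they transmit. Abelson \cite{Abelson} showed that
the cost of computing a function $g(x,y)$ is at least the rank of its
{\it mixed Hessian}
$$H(g)=\left({\partial^2 g\over \partial X_i\,\partial Y_j}\right).$$
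Luo and Tsitsiklis \cite{LT91}, \cite{LT93} found problems on which this bound is
not tight. Bl\"aser and Vicari \cite{BV} developed a model of deterministic
interactive protocols with tests. Grigoriev \cite{Gri} introduced probabilistic
protocols for recognizing sets, with messages that do not involve the values of
earlier messages, and derived lower bounds for them from the rank of $H$. Recently
Blanc, Dwivedi, Hansen, Limaye and Mahajan \cite{BDHLM} turned his method into a
criterion which gives tight bounds for irreducible hypersurfaces with a
non-degenerate bordered Hessian. They pose the problem of finding lower bound
techniques for probabilistic protocols in the interactive model of \cite{BV}.

In all these papers the rank serves as a lower bound. Grigoriev compares it with the
logarithm of the rank of the communication matrix in the bit setting, and asks
whether the complexity of a polynomial $g$ is bounded from above by some function of
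$\rk H(g)$ \cite[end of Section 1]{Gri}. For bits a polynomial bound of this kind is
the content of the log-rank conjecture \cite{LS}. In the algebraic setting even the
existence of a bound is not evident, since the degree and the number of variables can
grow while the rank stays fixed. We know of no earlier bound in terms of the rank
alone. In this paper we prove a quadratic one for interactive protocols.

Three examples show what one can hope for. The polynomial
$g=X_1Y_1+X_2Y_1^2+\cdots+X_nY_1^n$ has $\rk H(g)=1$, and without interaction it
needs $n$ messages (Remark~\ref{simultaneous}). So in the model of \cite{Gri} the
answer to the question is negative. With interaction two messages are enough: $y_1$,
and then the value of $g$. Next, a root of the equation $\sum_{i<n}(x_i+y_i)z^i=0$
has a mixed Hessian of rank at most 2, and needs about $n$ messages even with
interaction \cite{LT91}. So no bound can hold for all algebraic functions. Finally,
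an entry of the inverse of a sum of two $n\times n$ matrices has a mixed Hessian of
rank $O(n)$ and needs $\Omega(n^2)$ messages \cite{LT93}. So for rational functions
no bound can be better than quadratic.

In Section~\ref{protocols} we define the deterministic and the probabilistic
complexities $D$ and $R$ for interactive protocols and prove the lower bounds for
computing a function. In Section~\ref{rectangles} we attach to a rational function
$g$ with $\rk H(g)=r$ a family of rectangles with $2r$ parameters. An input of either
party singles out an $r$-dimensional subvariety of the parameter space. In
Section~\ref{mobility} we show that the subvarieties of the two parties cannot both
pass through many generic points. This is the central step.

In Section~\ref{upper} we deduce the main result (Theorem~\ref{main}): for every
rational function $g$ over $\RR$ or $\CC$,
$$r\leq R(g)\leq D(g)\leq {3\over 2}\,r^2+O(r),\qquad r=\rk H(g).$$
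The protocol is correct on the whole domain of $g$, and for polynomials the
coefficient $3/2$ can be replaced by $1/2$. For each $r$ there is a rational function
with $R(g)\geq r(r+1)/2$, so the largest complexity of a rational function of rank $r$
is determined up to a factor $3+o(1)$. We do not know whether the exponent 2 is also
necessary for polynomials.

In Section~\ref{sets} we turn to recognizing sets. For {\it every} non-constant
complex polynomial $f$, with no assumption of irreducibility or non-degeneracy, we
prove
$${r-1\over 3}\leq R(\{f=0\})\leq D(\{f=0\})\leq {1\over 2}\,r^2+O(r),
\qquad r=\rk H(f).$$
The lower bound holds for interactive protocols, as asked for in \cite{BDHLM}. It
follows that randomization gains at most a square root for hypersurfaces, and that
evaluating a polynomial is at most quadratically harder than testing whether it
vanishes. We also give a real counterpart for irreducible $f$.

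The proof borrows several ideas. Decompositions into rectangles, and their relation to
mixed Hessians and to the Frobenius theorem, are familiar in mechanism design
\cite{Chen}, \cite{HR}. The plan of passing from rectangles to a protocol by letting
one of the parties lower a rank is that of \cite{AUY}, \cite{NW}. In
Section~\ref{mobility} we use Lov\'asz's exterior algebra proof \cite{Lovasz} of the
two families theorem of Bollob\'as \cite{Bollobas}. The message of
Section~\ref{upper} is what stability theory calls a canonical base
(see e.~g. \cite{Pillay}), but no knowledge of that theory is needed.

\section{Interactive protocols and lower bounds for computing a function}
\label{protocols}

As in \cite{Gri}, a {\it sign} takes the values $=,\neq$ over $\CC$ and $=,<,>$ over
$\RR$. A function on $F^N$ is {\it piecewise rational} if there is a finite list of
polynomials, called {\it tests}, with the following property. On each set where the
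signs of the tests are fixed, the function is a quotient of two polynomials whose
denominator is a test that does not vanish on this set.

\begin{definition}\label{protocol}
A protocol of cost $t$ produces at most $t$ messages $z_1,z_2,\ldots\in F$. At each
moment the signs of finitely many tests, which are polynomials in the messages sent so
far, decide whether the first party speaks, the second party speaks, or the protocol
stops. A message is a piecewise rational function of the input of the speaker and of
the earlier messages. The output is a piecewise rational function of the messages or,
when a set is to be recognized, an answer determined by the signs of tests in the
messages.
\end{definition}

Thus, as in Yao's model, local computations are free. The protocols of \cite{Gri} are
a special case. If the output needs to be known to one party only, as in \cite{BV},
the cost changes by at most 1. A protocol is {\it defined over} a field $k\subset F$
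if all its coefficients lie in $k$.

We write a rational function as $g=P/Q$ with coprime $P,Q$. A protocol {\it computes}
$g$ if its output is $g(x,y)$ whenever $Q(x,y)\neq 0$. The least cost of such a
protocol is denoted by $D(g)$, and the least cost of recognizing a set $S$ by $D(S)$.
A {\it probabilistic protocol} is a probability distribution on a finite family of
protocols which is correct with probability at least $2/3$ on each admissible input.
Its cost is the largest cost in the family. This defines $R(g)$ and $R(S)$. Ranks of
matrices of rational functions are taken over the field of rational functions.

Fix a protocol defined over a finitely generated field $k$. The {\it run} of an input
is the sequence of the signs of all the tests which it meets, so there are finitely
many runs. Call a run {\it open} if it is the run of an input whose coordinates are
algebraically independent over $k$. Along an open run the messages, the output and the
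tests become rational functions of the input, and the tests with the sign $=$ vanish
identically. Let $G\subset\CC^{n_1+n_2}$ be the set of complex inputs for which all
the other tests are non-zero, the messages being computed successively by the formulas
of the run. Then $G$ is non-empty, Zariski open and defined over $k$, and the messages
and the output are regular on $G$. Over $\CC$ there is exactly one open run, and every
input from $G$ follows it.

We use a theorem of Rosenlicht \cite{Rosenlicht} (see also
\cite[Proposition 1.1]{KKV}): a regular function without zeros on a product $A\times B$
of two irreducible complex varieties has the form $a(x)b(y)$. For a polynomial $f$ put
\begin{equation}\label{log}
H(\log f)={H(f)\over f}-{1\over f^2}
\left({\partial f\over\partial X_i}{\partial f\over\partial Y_j}\right).
\end{equation}
The ranks of $H(\log f)$ and $H(f)$ differ by at most 1.

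\begin{lemma}\label{run}
Consider an open run with at most $t$ messages and its set $G$. If the polynomials
$f_1,\dots,f_s$ have no zeros in $G$, then every linear combination of
$H(\log f_1),\dots,H(\log f_s)$ has rank at most $t$. If the output of the run is a
rational function $g$, then $\rk H(g)\leq t$.
\end{lemma}

\proof The messages form a regular map from $G$ to a space of dimension at most $t$.
Once their values are fixed, each of the conditions defining the fiber involves only
$x$ or only $y$. Hence the fibers are products. By generic smoothness, the fiber is
smooth at a general point $(x,y)$, and its component through this point is $A\times B$
with irreducible $A,B$ whose codimensions add up to at most $t$. On $A\times B$ the
output is constant, and each $f_i$ has the form $a(x)b(y)$. Therefore the bilinear
forms $H(g)$ and $H(\log f_i)$ at $(x,y)$ vanish on $T_xA\times T_yB$. A bilinear form
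with this property has rank at most $t$. \bull

The first of the following bounds is Abelson's.

\begin{proposition}\label{lower}
For $g=P/Q$ we have $R(g)\geq \rk H(g)$ and $R(g)\geq\rk H(\log Q)$.
\end{proposition}

\proof Take an input whose coordinates are algebraically independent over the field
generated by the coefficients of $g$ and of all the protocols of the family. Some
protocol is correct on it. The output of the corresponding open run is then the
rational function $g$. So $g$ is regular on $G$, and $Q$ has no zeros in $G$ because
$P,Q$ are coprime. Apply Lemma~\ref{run}. \bull

The next example is a symmetric variant of the one in \cite{LT93}.

\begin{corollary}\label{inverse}
Let $x,y$ be symmetric $r\times r$ matrices and let $g$ be the $(1,1)$-entry of
$(x+y)^{-1}$. Then $\rk H(g)=r$ and $R(g)\geq r(r+1)/2$.
\end{corollary}

\proof Put $S=x+y$ and let $w$ be the first column of $S^{-1}$. On a pair of symmetric
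matrices $(a,b)$ the form $H(g)$ takes the value $2(aw)^TS^{-1}(bw)$. The map
$a\mapsto aw$ is onto $\CC^r$, so the rank is $r$. The symmetric determinant is
irreducible, hence $Q=\det S$. The form $H(\log Q)$ takes the value
$-\operatorname{tr}(S^{-1}aS^{-1}b)$, and at $S=I$ it is non-degenerate on the space of
symmetric matrices. \bull

\begin{remark}\label{simultaneous}
Let $g=\sum_{i=1}^nX_iY_1^i$, so that $\rk H(g)=1$. Suppose that $g$ is a polynomial
in $a_1(X),\dots,a_s(X)$ and in some polynomials of $Y$, as is required in \cite{Gri}.
Substituting $Y_1=1,\dots,n$ and inverting a Vandermonde matrix, we express every $X_i$
through $a_1,\dots,a_s$. Hence $s\geq n$.
\end{remark}

\section{The rectangles of a rational function}\label{rectangles}

We use the language of generic points, with $\CC$ as the universal domain
(see e.~g. \cite{Lang}). A {\it variety} is irreducible over $\CC$. Let $K\subset\CC$
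be a countable field and $\overline K$ its algebraic closure in $\CC$. The {\it locus}
of a tuple $a$ over $K$ is the smallest closed set defined over $K$ which contains $a$,
and $a$ is a {\it generic point} of it. The following facts are standard.

\begin{itemize}
\item Tuples with the same locus over $K$ are {\it conjugate}, that is, related by an
automorphism of $\CC$ over $K$. A number fixed by all such automorphisms lies in $K$.
\item The components of a locus are conjugate. The locus of $a$ is a variety if and
only if $K$ is algebraically closed in $K(a)$.
\item A variety $W$ has a smallest field of definition $K(w)$ containing $K$. An
automorphism over $K$ maps $W$ to itself if and only if it fixes the tuple $w$.
\end{itemize}

Denote by $h(a|b)$ the transcendence degree of $K(a,b)$ over $K(b)$, and by $h(a)$ that
of $K(a)$ over $K$. We have $h(a,b)=h(b)+h(a|b)$ and $h(a|b,c)\leq h(a|b)$. The tuples
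$a,b$ are {\it independent} over $K(c)$ if $h(a|b,c)=h(a|c)$.

In the course of a protocol the inputs become confined to subvarieties. So let
$\XX\subset\CC^{n_1}$ and $\YY\subset\CC^{n_2}$ be varieties such that $Q$ does not
vanish identically on $\XX\times\YY$. Denote by $r(\XX,\YY)$ the rank of the
restriction of $H(g)$ to $T_x\XX\times T_y\YY$ at a general point $(x,y)$. By the
chain rule this restriction is the mixed Hessian of $g|_{\XX\times\YY}$ in any local
coordinates on $\XX$ and on $\YY$.

\begin{lemma}\label{monotone}
If $\XX'\subset\XX$ and $\YY'\subset\YY$ are subvarieties and $Q$ does not vanish
identically on $\XX'\times\YY'$, then $r(\XX',\YY')\leq r(\XX,\YY)$.
\end{lemma}

\proof Pulling $g$ back along a dominant map to either factor does not change the
generic rank, since such a map is a submersion at a general point. Replace $\XX,\YY$ by
resolutions of singularities \cite{Hironaka}, and $\XX',\YY'$ by subvarieties of the
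resolutions which dominate them. On a product of smooth varieties the rank at every
point with $Q\neq0$ is at most the generic rank. Restricting a form to subspaces does
not increase its rank. \bull

Until the end of Section~\ref{mobility} we fix $\XX$, $\YY$ and a finitely generated
field $K$ over which $\XX$, $\YY$ and $g$ are defined. Put $d_1=\dim\XX$,
$d_2=\dim\YY$ and $r=r(\XX,\YY)$, and assume that $r\geq1$. Among the coordinates
choose transcendence bases $s_1,\dots,s_{d_1}$ of $K(\XX)$ and $s'_1,\dots,s'_{d_2}$ of
$K(\YY)$. The partial gradients
$$\xi=(\partial g/\partial s_i)_i,\qquad \eta=(\partial g/\partial s'_j)_j$$
are rational maps on $\XX\times\YY$ defined over $K$. Let $(x,y)$ be a generic point of
$\XX\times\YY$ over $K$. For the values of $\xi,\eta$ at this point the Jacobian
criterion gives $h(\xi|x)=h(\eta|y)=r$.

\begin{lemma}\label{leaf}
There is a rational map $\mu$ on $\XX\times\YY$, defined over $K$, with the following
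properties, where $m=\mu(x,y)$.
\begin{enumerate}
\item The locus of $(x,y)$ over $K(m)$ is a product $A_m\times B_m$ of varieties of
dimensions $d_1-r$ and $d_2-r$.
\item The map $\xi(x,\cdot)$ is constant on $B_m$, and $\eta(\cdot,y)$ is constant on
$A_m$.
\item $h(m)=2r$, $\ h(m|x)=h(m|y)=r$ and $\ h(y|x,m)=h(y|m)=d_2-r$.
\item $\overline{K(x,\xi)}=\overline{K(x,m)}$ and
$\overline{K(y,\eta)}=\overline{K(y,m)}$.
\end{enumerate}
\end{lemma}

\proof Consider the closed 2-form
$$\omega=d\Big(\sum_j\eta_j\,ds'_j\Big)=
\sum_{i,j}{\partial^2g\over\partial s_i\,\partial s'_j}\,ds_i\wedge ds'_j .$$
Near $(x,y)$ it has constant rank $2r$. Its kernel is $E_1\oplus E_2$, where
$E_1\subset T\XX$ and $E_2\subset T\YY$ are the left and the right kernels of the mixed
Hessian. By the Frobenius theorem this kernel is tangent to a holomorphic foliation.
Let $L$ be a small piece of the leaf through $(x,y)$. The projections of $L$ to $\XX$
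and $\YY$ have constant ranks $d_1-r$ and $d_2-r$, so their images are connected
manifolds $A',B'$ of these dimensions. As $L\subset A'\times B'$ and the dimensions
agree, we may assume after shrinking that $L=A'\times B'$.

The manifold $A'\times\{y\}$ is tangent to $E_1$, so $\eta(\cdot,y)$ is constant on
$A'$. This map has constant rank $r$ near $x$, hence $A'$ is an open piece of its
fiber. Therefore the Zariski closure $A$ of $A'$ is a variety of dimension $d_1-r$ on
which $\eta(\cdot,y)$ is constant. In the same way we obtain $B$.

The variety $A\times B$ passes through $(x,y)$, has dimension $d_1+d_2-2r$, and is
tangent to $\ker\omega$ at its general points. It is the only variety with these
properties, since any local branch at $(x,y)$ of such a variety lies in the leaf. The
properties are algebraic, so an automorphism $\sigma$ over $K$ takes $A\times B$ to the
variety attached in the same way to $\sigma(x,y)$. In particular, the field of
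definition $K(m)$ of $A\times B$ lies in $K(x,y)$, and we can write $m=\mu(x,y)$.

Let $(x',y')$ be a generic point of $A\times B$ over $K(m)$. Its locus over $K$
contains $(x,y)$, hence $(x',y')=\sigma(x,y)$ for some $\sigma$ over $K$. By uniqueness
the variety attached to $(x',y')$ is $A\times B$ again. So $\sigma$ fixes $m$, and
$(x,y)$ is itself generic on $A\times B$ over $K(m)$. This proves 1 and 2, and 3
follows from 1 because $m$ lies in $K(x,y)$. By 2 the value $\xi(x,y)$ is fixed by all
automorphisms over $K(x,m)$, so it lies in $K(x,m)$. Since $h(\xi|x)=h(m|x)$, we get
the first equality of 4. The second is symmetric. \bull

Let $M$ be the locus of $m$ over $K$. It is the closure of the image of $\mu$, hence a
variety of dimension $2r$. We say that $x'$ is {\it incident} with $m'$ if $(x',m')$ is
conjugate to $(x,m)$ over $K$. This means that $m'$ is generic on $M$ and $x'$ is
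generic on $A_{m'}$ over $K(m')$. Incidence of $y'$ with $m'$ is defined likewise. One
may picture $x$ and $y$ as two $r$-dimensional subvarieties of $M$ which meet at the
point $\mu(x,y)$.

\section{Passing through several generic points}\label{mobility}

Let $x$ be generic on $\XX$, and let $y_0,y_1,\dots$ be generic points of $\YY$ which
are independent over $K(x)$. Put $m_j=\mu(x,y_j)$ and
$$\alpha_j=h(m_0|m_1,\dots,m_j).$$
Define $\beta_j$ in the same way with the two parties interchanged. Every permutation
of finitely many $y_j$ is induced by an automorphism over $K(x)$, so these numbers do
not depend on which indices are used. Since $h(m_0|x,y_1,\dots,y_j)=h(m_0|x)=r$, we have
$$2r=\alpha_0\geq\alpha_1\geq\cdots\geq r.$$
If $\alpha_j=2r$ then $(m_0,\dots,m_j)$ is a generic point of $M^{j+1}$. All generic
points of $M^{j+1}$ are conjugate, so for each of them some point of $\XX$ is incident
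with all its $j+1$ entries. The same holds for $\beta_j$ and $\YY$. We show that this
cannot go on for long on both sides.

\begin{lemma}\label{two}
If $g$ is a polynomial then $\min\{\alpha_1,\beta_1\}<2r$.
\end{lemma}

\proof Suppose that $\alpha_1=\beta_1=2r$. Then some point of $\YY$ is incident with
both $m_0$ and $m_1$, so $B_{m_0}$ and $B_{m_1}$ meet. As $g$ is a polynomial, the map
$\xi(x,\cdot)$ is regular on the whole of $\YY$. It is constant on $B_{m_0}$ and on
$B_{m_1}$, whence $\xi(x,y_0)=\xi(x,y_1)$. But these two tuples are independent over
$K(x)$, and each has transcendence degree $r\geq1$ over $K(x)$. This is a
contradiction. \bull

For a rational function the two rectangles may meet at a pole, and we need a different
argument.

\begin{proposition}\label{many}
For every rational function $g$ we have $\min\{\alpha_{r+1},\beta_{r+1}\}<2r$.
\end{proposition}

\proof Let $I_1\subset\XX\times M$ and $I_2\subset\YY\times M$ be the loci over $K$ of
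$(x,m)$ and $(y,m)$. Their fibers over $m$ are the varieties $A_m$ and $B_m$. Remove
proper closed subsets defined over $K$ from $\XX,\YY,M,I_1,I_2$ so that these five
varieties become smooth, the four projections from $I_1,I_2$ become submersions, and
the fibers of $I_1$ and $I_2$ over $M$ become non-empty and irreducible. No incident
pair is removed. Then
$$I=\{(x',y',m'):\ (x',m')\in I_1,\ (y',m')\in I_2\}$$
is a smooth variety of dimension $2r+(d_1-r)+(d_2-r)=d_1+d_2$. The triple
$(x,y,\mu(x,y))$ is its generic point, so the projection $\pi:I\to\XX\times\YY$ is
birational.

For $(x',m')\in I_1$ let $U(x',m')$ be the space of $u\in T_{m'}M$ such that $(0,u)$ is
tangent to $I_1$ at $(x',m')$. It has dimension $r$. Define $V(y',m')$ in the same way
from $I_2$. The kernel of $d\pi$ at $(x',y',m')$ is $U(x',m')\cap V(y',m')$. Let $x'$
and $y'$ be incident with $m'$. We make two claims.

\medskip
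(a) {\it If $x',y'$ are independent over $K(m')$ then $U(x',m')\cap V(y',m')=0$.}

Indeed, in this case $(x',y',m')$ is a generic point of $I$, and $\pi$ is birational.

\medskip
(b) {\it If $x',y'$ are also both incident with a point $m''\neq m'$ then
$U(x',m')\cap V(y',m')\neq0$.}

Otherwise $\pi$ is a local biholomorphism at $(x',y',m')$. Then there are disjoint
euclidean neighborhoods $O'$ of $(x',y',m')$ and $O''$ of $(x',y',m'')$ in $I$ with
$\pi(O'')\subset\pi(O')$. Over a dense Zariski open subset of $\XX\times\YY$ the fibers
of $\pi$ are single points. The preimage of this subset meets $O''$ because $I$ is
irreducible. However, the image of each point of $O''$ has a second preimage in $O'$.
This proves (b).

\medskip
Now suppose that $\alpha_{r+1}=\beta_{r+1}=2r$, and take a generic point
$(p_0,p_1,\dots,p_{2r+2})$ of $M^{2r+3}$. For each subset $J\subset\{1,\dots,2r+2\}$ of
size $r+1$ we can find $x_J$ and $y_J$ such that
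\begin{itemize}
\item $x_J$ is incident with $p_0$ and with all $p_j$, $j\in J$;
\item $y_J$ is incident with $p_0$ and with all $p_j$, $j\notin J$;
\item $x_J$ and $y_J$ are independent over $K(p_0)$.
\end{itemize}
To see this, note that each of the first two configurations exists by our supposition.
Take copies of them which are independent over $K(p_0)$. Their $2r+3$ points of $M$ then
form a generic point of $M^{2r+3}$, and an automorphism carries it to the chosen one.

Let $u_J,v_J\in\Lambda^rT_{p_0}M$ be the exterior products of bases of $U(x_J,p_0)$ and
of $V(y_J,p_0)$. By (a) we have $u_J\wedge v_J\neq0$. If $J\neq J'$, pick
$j\in J\setminus J'$. Both $x_J$ and $y_{J'}$ are incident with $p_j\neq p_0$, so
$u_J\wedge v_{J'}=0$ by (b). Hence the vectors $u_J$ are linearly independent. This
gives $\binom{2r+2}{r+1}\leq\binom{2r}{r}$, which is false. \bull

\section{Upper bound on the communication complexity of computing a function}
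\label{upper}

\begin{theorem}\label{main}
Let $g$ be a rational function over $\RR$ or $\CC$ and let $r=\rk H(g)$. Then
$$D(g)\leq{3r^2+13r+16\over2}.$$
If $g$ is a polynomial then $D(g)\leq(r^2+13r+16)/2$. The protocol is defined over the
field generated by the coefficients of $g$, and it tests only whether polynomials
vanish.
\end{theorem}

The proof needs two more lemmas. The first one, stated in the notation of
Sections~\ref{rectangles} and~\ref{mobility}, turns the inequality $\alpha_\ell<2r$ into
a short message which lowers the rank.

\begin{lemma}\label{message}
Suppose that $\alpha_\ell<2r$. Then there are an integer $\delta$ with
$1\leq\delta\leq r$ and a tuple $c$ of at most $\ell\delta+\binom{\delta}{2}$ elements
of $K(x)$ such that $r(\XX',\YY)=r-\delta$ for every component $\XX'$ of the locus of
$x$ over $K(c)$.
\end{lemma}

\proof We may assume that $\ell$ is the least index with $\alpha_\ell<2r$. Let
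$q\geq\ell$ be the least index with $\alpha_{q+1}=\alpha_q$, and put
$\delta=2r-\alpha_q$. Then $1\leq\delta\leq r$.

For a finite set $J$ of positive integers let $W_J$ be the locus of $m_0$ over the
algebraic closure of $K(m_j:j\in J)$. It is a variety of dimension $\alpha_{|J|}$. If
$|J|=q$ and $i\notin J$ then $W_{J\cup\{i\}}\subset W_J$, and the dimensions are equal,
so the two varieties coincide. Exchanging one index at a time, we see that all $W_J$
with $|J|=q$ are the same variety $W$. Let $K(w)$ be its field of definition.

We claim that $w$ lies in $K(x)$. It is algebraic over $K(m_1,\dots,m_q)$ and over
$K(m_{q+1},\dots,m_{2q})$. The tuples $(m_1,\dots,m_q)$ and $(m_{q+1},\dots,m_{2q})$ are
independent over $K(x)$, so $w$ is algebraic over $K(x)$. Moreover, any automorphism
over $K(m_0,\dots,m_q)$ preserves $W$, hence $w$ lies in $K(x,y_0,\dots,y_q)$. The field
$K(x)$ is algebraically closed in the latter field, because the locus of
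$(y_0,\dots,y_q)$ over $K(x)$ is the variety $\YY^{q+1}$. The claim follows.

Let $c$ be a transcendence basis of $K(w)$ over $K$. Since $m_0\in W$, we have
$h(m_0|c)\leq\alpha_q$. Since $c$ is algebraic over $K(m_1,\dots,m_q)$, we have
$h(m_0|c,m_1,\dots,m_q)=\alpha_q$. Thus
$$h(m_0|c,m_1,\dots,m_j)=\alpha_q=2r-\delta,\qquad 0\leq j\leq q.$$
The automorphisms which permute the $y_j$ fix $x$, hence also $c$. Therefore
$h(m_1,\dots,m_q|c)=q\alpha_q$, and the length of $c$ is
$$h(c)=h(m_1,\dots,m_q)-h(m_1,\dots,m_q|c)=\sum_{j=0}^{q-1}(\alpha_j-\alpha_q).$$
The first $\ell$ summands are equal to $\delta$. By the choice of $q$ the others are
distinct positive integers less than $\delta$. So
$h(c)\leq\ell\delta+\binom{\delta}{2}$.

It remains to find the new rank. Write $y=y_0$, $m=m_0$, and let $\XX'$ be the locus of
$x$ over $\overline{K(c)}$. The point $(x,y)$ is generic on $\XX'\times\YY$ over this
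field. By the Jacobian criterion and part 4 of Lemma~\ref{leaf},
$$r(\XX',\YY)=h(\eta|y,c)=h(m|y,c)=h(m|c)+h(y|m,c)-h(y|c).$$
As $c$ lies in $K(x)$, we have $h(y|c)=d_2$, and $h(y|m,c)=d_2-r$ by part 3 of
Lemma~\ref{leaf}. So $r(\XX',\YY)=(2r-\delta)-r=r-\delta$. The other components are
conjugate to $\XX'$ over $K(c)$ and give the same rank. \bull

Lemma~\ref{message} speaks of generic inputs only. To handle all inputs we regard each
of them as a generic point of its own locus, and then use compactness.

Let $k$ be the field generated by the coefficients of $P$ and $Q$. For the rest of the
proof, protocols are complex, and protocols and constructible sets are defined over $k$.
There are countably many of both. We use the following standard fact.

\medskip
\noindent{\it Compactness. If a family of constructible subsets of $\CC^N$ has empty
intersection, then so has a finite subfamily.}
\medskip

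\noindent
Indeed, otherwise the family extends to an ultrafilter of constructible sets. The
polynomials over $k$ whose zero sets belong to the ultrafilter form a prime ideal, and a
generic point of this ideal lies in all the sets.

A {\it position} is a triple $(z,x,y)$, where $z$ is a tuple of numbers known to both
parties. Consider protocols which start with $z$ as messages already sent, at no cost.
Such a protocol {\it solves} a set of positions if it outputs $g(x,y)$ at each position
of this set with $Q(x,y)\neq0$. Two positions $(z,x,y)$ and $(z',x',y')$ are of the same
{\it kind} if $(z,x)$ is conjugate to $(z',x')$ and $(z,y)$ is conjugate to $(z',y')$
over $k$. The two automorphisms may be different. A {\it box} is a set
$\{(z,x,y):(z,x)\in A,\ (z,y)\in B\}$ with constructible $A,B$. A finite intersection of
boxes is a box, and a kind is the intersection of the boxes containing it.

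\begin{lemma}\label{glue}
Let a set $\Sigma$ of positions be an intersection of constructible sets. If the kind of
each position from $\Sigma$ can be solved at cost $t$, then $\Sigma$ can be solved at
cost $t+2$.
\end{lemma}

\proof The set of all positions solved by a given protocol is constructible. If it
contains a kind then, by compactness, it contains a box which contains this kind. So
$\Sigma$ is covered by boxes each of which can be solved at cost $t$. By compactness
again, finitely many of them cover $\Sigma$. Let them be given by the pairs $(A_i,B_i)$.
The first party sends the sum of $2^i$ over all $i$ with $(z,x)\in A_i$, and the second
party does the same for the sets $B_i$. Then they run the protocol of the first box which
contains the position. \bull

\noindent{\bf Proof of Theorem~\ref{main}}.
For a position $(z,x,y)$ put $K=k(z)$, and let $\XX,\YY$ be the loci of $x$ and of $y$
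over $K$. Call the position {\it irreducible} if $\XX$ and $\YY$ are varieties. Its
{\it rank} is the maximum of $r(\XX',\YY')$ over the components $\XX'$ of $\XX$ and
$\YY'$ of $\YY$ such that $Q$ does not vanish identically on $\XX'\times\YY'$. If there
are no such components, the rank is 0. Both notions depend only on the kind. Further
messages can only shrink the loci, so by Lemma~\ref{monotone} they do not increase the
rank.

Up to conjugation over $k$, the positions of the kind of $(z,x,y)$ are the triples
$(z,x',y')$ with $x'$ generic on $\XX$ and $y'$ generic on $\YY$ over $K$. Here $x'$ and
$y'$ need not be independent. An element of $K(x)$ is a rational function of $(z,x)$ over
$k$ which is defined on the whole kind. So the first party can send it, and the resulting
positions form an intersection of constructible sets. The same applies to the second
party and $K(y)$.

Put $\Phi(\rho)=(\rho^2+\rho)/2$ if $g$ is a polynomial, and $\Phi(\rho)=(3\rho^2+\rho)/2$
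otherwise. Let $C(\rho)=\Phi(\rho)+6\rho+6$. We prove by induction on $\rho$ that
\begin{quote}
(i) an irreducible kind of rank at most $\rho$ can be solved at cost $C(\rho)-4$;

(ii) any kind of rank at most $\rho$ can be solved at cost $C(\rho)$.
\end{quote}

First we show that (i) implies (ii) for the same $\rho$. The parties send primitive
elements $u$ and $v$ of the finite extensions $K(x)\cap\overline K$ and
$K(y)\cap\overline K$ of $K$. The locus of $x$ over $K(u)$ is a variety, so it remains
the locus over the algebraic extension $K(u,v)$. The same is true for $y$. Hence all the
new positions are irreducible, and by Lemma~\ref{glue} the total cost is
$2+2+(C(\rho)-4)$.

Next we prove (i) for $\rho=0$. If $Q$ vanishes on $\XX\times\YY$, there is nothing to
compute. Otherwise take points $x^0\in\XX$, $y^0\in\YY$ with coordinates in
$\overline K$ and $Q(x^0,y^0)\neq0$. The mixed Hessian vanishes on $\XX\times\YY$, so
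there
$$g(X,Y)=g(X,y^0)+g(x^0,Y)-g(x^0,y^0).$$
Averaging over the Galois conjugates of $(x^0,y^0)$ over $K$, we get $g=a(X)+b(Y)$ with
$a\in K(\XX)$ and $b\in K(\YY)$. The functions $a,b$ are defined at all generic points of
$\XX,\YY$, and their sum equals $g$ whenever $Q\neq0$. The parties send their values, at
cost $2=C(0)-4$.

Finally, consider an irreducible kind of rank exactly $\rho\geq1$. Put $\ell=1$ if $g$ is
a polynomial and $\ell=\rho+1$ otherwise. By Lemma~\ref{two} or Proposition~\ref{many},
one of $\alpha_\ell,\beta_\ell$ is less than $2\rho$, say the first. The first party
sends the tuple $c$ of Lemma~\ref{message}, whose length is at most
$$\ell\delta+\binom{\delta}{2}\leq\Phi(\rho)-\Phi(\rho-\delta).$$
Here the difference between the two sides is $\delta(\rho-\delta)$ in the polynomial case
and $2\delta(\rho-\delta)$ in the other case. In every new position the locus of the first
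input is as in Lemma~\ref{message}, up to conjugation, and the locus of the second input
is contained in $\YY$. By Lemma~\ref{monotone} the new rank is at most $\rho-\delta$. By
(ii) for $\rho-\delta$ and Lemma~\ref{glue} the total cost is at most
$$\Phi(\rho)-\Phi(\rho-\delta)+2+C(\rho-\delta)=C(\rho)-6\delta+2\leq C(\rho)-4.$$
This completes the induction.

By Lemma~\ref{monotone} every position with empty $z$ has rank at most $r$. Applying
Lemma~\ref{glue} to the set of all such positions, we get $D(g)\leq C(r)+2$, which is the
required bound. If $g$ is real then $k\subset\RR$, so on real inputs all the messages are
real. \bull

Together with Corollary~\ref{inverse} this gives

\begin{corollary}
Over $\RR$ and over $\CC$, the maximum of $D(g)$ and the maximum of $R(g)$ over all
rational functions with $\rk H(g)=r$ lie between $r(r+1)/2$ and $(3r^2+13r+16)/2$.
\end{corollary}

Tests and divisions are not needed if one asks only for an identity of rational functions.

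\begin{corollary}
For every rational function $g$ with $\rk H(g)=r\geq1$ there is a sequence of $O(r^2)$
messages, each a polynomial in the input of one party and in the earlier messages, such
that $g$ is a quotient of two polynomials in the messages.
\end{corollary}

\proof Take the open run of the complex protocol of Theorem~\ref{main}. Replace each
message in turn by its numerator and denominator, after clearing the denominators of the
earlier messages. \bull

\begin{remark}
The lower bound of Corollary~\ref{inverse} comes from the denominator. It remains open
whether $D(g)=O(\rk H(g))$ for non-constant polynomials $g$ with $H(g)\neq0$.
\end{remark}

\section{Probabilistic communication complexity of recognizing a hypersurface}\label{sets}

The lower bound of \cite{Gri} rests on the fact that every non-zero multiple of
$X_1Y_1+\cdots+X_nY_n$ has a mixed Hessian of large rank, which is proved there by a
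computation. Lemma~\ref{run} takes the place of this computation and applies to any
polynomial.

\begin{theorem}\label{hypersurface}
Let $f\in\CC[X,Y]$ be non-constant, $S=\{f=0\}$, $r=\rk H(f)$ and
$\rho=\rk H(\log f)\geq r-1$. Then
$${\rho\over3}\leq R(S)\leq D(S)\leq{r^2+13r+16\over2}.$$
If $f$ is irreducible then $R(S)\geq\rho$.
\end{theorem}

\proof The upper bound follows from Theorem~\ref{main}. For the lower bound let
$f=f_1^{e_1}\cdots f_s^{e_s}$ with distinct irreducible $f_i$, and put $H_i=H(\log f_i)$.
Take a probabilistic protocol of cost $t$ for $S$, and a finitely generated field $k$ over
which all its members and all $f_i$ are defined. Let $u$ be a generic point of
$\CC^{n_1+n_2}$ and $u_i$ a generic point of $\{f_i=0\}$ over $k$. For a member $\Pi$ let
$G$ be the set attached to its open run, and let $J(\Pi)$ be the set of those $i$ for
which $f_i$ has no zeros in $G$.

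Fix $i$. With probability at least $1/3$ the protocol $\Pi$ both rejects $u$ and accepts
$u_i$. In this case $u_i\notin G$, since all inputs from $G$ get the same answer as $u$.
The complement of $G$ is closed and defined over $k$, so it contains the whole of
$\{f_i=0\}$. Thus $i\in J(\Pi)$ with probability at least $1/3$. For irreducible $f$,
Lemma~\ref{run} now gives $t\geq\rho$.

In general, $\sum_ie_iH_i=H(\log f)$. So for indeterminates $\lambda_i$ the matrix
$\sum_i\lambda_iH_i$ has a non-zero minor of order $\rho$. This minor is a form of degree
$\rho$ in the $\lambda_i$. Let $\lambda_1^{a_1}\cdots\lambda_s^{a_s}$ be a monomial which
occurs in it. By Lemma~\ref{run} the matrix $\sum_{i\in J(\Pi)}\lambda_iH_i$ has rank at
most $t$. The determinant of a sum of two matrices is a signed sum of products of their
complementary minors. Hence our minor has degree at most $t$ in the variables $\lambda_i$,
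$i\in J(\Pi)$, and so
$$\sum_{i\in J(\Pi)}a_i\leq t$$
for every $\Pi$. Taking the expectation, we obtain $t\geq(a_1+\cdots+a_s)/3=\rho/3$. \bull

Since $r\leq3R(S)+1$, we get

\begin{corollary}\label{derandomize}
For every complex hypersurface $S=\{f=0\}$ we have $D(S)\leq D(f)=O(R(S)^2+1)$, with an
absolute constant.
\end{corollary}

\begin{remark}
Nothing of this sort holds in high codimension. The diagonal $\{x=y\}\subset\CC^{2n}$ has
bounded probabilistic complexity \cite{BDHLM}. Its deterministic complexity is at least
$n$, since different points of the diagonal must produce different sequences of messages.
\end{remark}

\begin{remark}
For the EMPTINESS problem of \cite{Gri} one has $f=\prod_{i,j}(X_i-Y_j)$. The matrix
$H(\log f)$ has the entries $(X_i-Y_j)^{-2}$, and it is non-singular when each $y_i$ is
close to $x_i$. So interactive probabilistic protocols over $\CC$ need at least $n/3$
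messages. For the singularity of a sum of two $n\times n$ matrices, the computation of
Corollary~\ref{inverse} shows that they need at least $n^2$ messages.
\end{remark}

Over the reals we obtain the following statement. The argument at the boundary follows
\cite[Section 2]{Gri}.

\begin{theorem}\label{real}
Let $f\in\RR[X,Y]$ be irreducible and let $S\subset\RR^{n_1+n_2}$ be a semialgebraic set
whose boundary meets $\{f=0\}$ in a set of dimension $n_1+n_2-1$. Then
$R(S)\geq\rk H(\log f)$.
\end{theorem}

\proof Take a probabilistic protocol for $S$, and a finitely generated field $k\subset\RR$
over which $f$ and all the members are defined. The boundary of $S$ contains a zero $u$ of
$f$ of transcendence degree $n_1+n_2-1$ over $k$. Its locus over $k$ is the complex
hypersurface $\{f=0\}$. If $u\notin G$ for some open run of some member, then $f$ has no
zeros in $G$, and Lemma~\ref{run} gives the bound.

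Suppose that $u\in G$ for all open runs. Inputs with algebraically independent coordinates
are dense, so each member has an open run which is followed by inputs arbitrarily close to
$u$. The tests of this run which do not vanish identically are continuous and non-zero at
$u$. Hence a whole neighborhood of $u$ follows this run. As the family is finite, the
probability of acceptance is constant near $u$. This is impossible at a boundary point
of $S$. \bull

\begin{corollary}
Let $f\in\RR[X,Y]$ be irreducible and have a real zero at which its gradient does not
vanish, and let $r=\rk H(f)$. For each of the real sets $S=\{f=0\}$, $\{f>0\}$ and
$\{f\geq0\}$,
$$r-1\leq R(S)\leq D(S)\leq{r^2+13r+16\over2}.$$
\end{corollary}

\end{document}
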